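\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\Nn{\mathbb N}
\def\cD{\mathcal D}
\def\cW{\mathcal W}
\def\PP{\mathbf P}
\def\EE{\mathbf E}
\def\strela{\rightharpoonup}

\title[Uniform in time averaging for SPDEs]
{A short proof of uniform in time averaging for stochastic PDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huang and Kuksin proved that the Krylov--Bogolyubov averaging for the
stochastic complex Ginzburg--Landau equation holds uniformly in time when the
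effective equation is mixing. We give a short proof of their theorem which
relies on no earlier averaging result. It needs no discretisation of time, no
martingale problem and no moment estimates for the effective equation.
\end{abstract}

\maketitle

\section{Introduction}

Take a linear PDE with discrete imaginary spectrum, and add to it a
nonlinearity of order $\eps$ and a white in time force of order $\sqrt\eps$.
Once the fast linear rotation is factored out, on time intervals of order
$\eps^{-1}$ the solutions are close in law to those of an \emph{effective
equation}. For complex Ginzburg--Landau (CGL) equations this is due to Huang,
Kuksin and Maiocchi \cite{HKM}. Huang and Kuksin \cite{HK} then showed that if
the effective equation is mixing, the approximation is uniform over all times.
The purpose of this note is to derive that theorem directly from its
assumptions.

The proof in \cite{HK} has three layers. The first is the finite-time theorem
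of \cite{HKM}, obtained by Khasminskii's method \cite{Kh}: time is cut into
short intervals, the solution is frozen on each of them, and the limit is
identified through a martingale problem. The second extends that theorem to
random initial data and arbitrary starting moments, by an inspection of its
proof. The third is a time-uniform modulus of continuity for the effective
dynamics of measures, followed by an induction over consecutive time intervals.
Finite-dimensional versions, also based on Khasminskii's method, are in
\cite{HK2,HKP}; for quantitative results under other hypotheses see
\cite{SS,XZ}. The third layer can be shortened by a classical device: to study a
solution at a late moment $\tau$, follow it only from the moment $\tau-T$ on
(see \cite[Chapter~6]{Ku}, and cf.\ \cite{No}). We use this device too. By
itself, however, it leaves the first two layers in place.

We replace them by one compactness statement, Lemma~\ref{l:main}. Since the
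noise is additive, it can be read off from the trajectory, and together with the
initial point it determines the trajectory. So it is enough to find the law of
the noise read off from a limiting trajectory. For this the oscillations have to
be averaged along one fixed continuous curve only, and there the
Stone--Weierstrass theorem reduces the matter to integrating an exponential. The
same computation averages the covariance of the noise, and it is insensitive to
the starting moment.

The separate ingredients are not new. The reduction to exponentials is Weyl's
\cite{We}, and is used in \cite{HKM} to define the averaged nonlinearity.
Deterministic averaging is treated as a passage to the limit in an integral
equation in \cite{KK}. Compactness, and uniformity in the initial data by
contradiction, appear in the deterministic part of \cite{HKM}. That rotation
preserves the law of each coordinate of the noise is used in \cite{HK2}.

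The theorem is stated in Section~\ref{s:2} and proved in Section~\ref{s:3}.
Section~\ref{s:4} adapts the proof to nonlinear wave (NLW) equations.

\medskip
\noindent\emph{Notation.} We write $\bar B_M(E)$ for the closed ball of radius
$M$ about the origin in a Banach space $E$, $\cD(\xi)$ for the law of $\xi$, and
$\strela$ for weak convergence. The dual-Lipschitz distance between probability
measures on a separable Banach space $E$ is
\[
\|\mu-\nu\|^*_{L,E}=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big| :\
\operatorname{Lip}f+\sup|f|\le1\Big\}\le2 .
\]
It metrises the weak convergence \cite[Theorem~11.3.3]{Du}. The torus
$\T^\infty=(\R/2\pi\Z)^{\Nn}$ carries the product topology, in which it is
compact.

\section{CGL: the setting and result}\label{s:2}

We work in the setting of \cite{HK}. In the slow time $\tau=\eps t$,
$0<\eps\le1$, the equation on a rectangular $D$-dimensional torus reads
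\begin{equation}\label{cgl}
\dot u+i\eps^{-1}(-\Delta+V(x))u=\Delta u+\mathscr P(\nabla u,u)
+\sum_{l\ge1}b_l\dot\beta_l(\tau)\mathbf e_l(x).
\end{equation}
Here $V>0$ and $\mathscr P$ are smooth, $\{\mathbf e_l\}$ is the real
trigonometric basis, and the real numbers $b_l$ decay faster than any power of
$l$. The $\beta_l$ are independent complex Brownian motions with respect to a
given filtration; their real and imaginary parts are independent and standard.
By $H^s$ we denote the Sobolev spaces, with norms $\|\cdot\|_s$. Their indices
may be restricted to integers throughout.

\begin{assumption}\label{a:1}
There are $0<s_1<s_2$ and $\bar m\in\Nn$ such that for every $s\in(s_1,s_2)$:
\begin{enumerate}
\item the map $u\mapsto\mathscr P(\nabla u,u)$ from $H^s$ to $H^{s-1}$ is
bounded and Lipschitz on each ball;\footnote{In \cite{HK} the bounds are also
required to grow polynomially with the radius. We do not need this.}
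\item for all $\eps\in(0,1]$ and $u_0\in H^s$, equation \eqref{cgl} has a unique
strong solution with $u(0)=u_0$, defined for $\tau\ge0$, and
\[
\EE\sup_{t\le\tau\le t+1}\|u(\tau)\|_s^{2\bar m}\le C_s(\|u_0\|_s)
\qquad\forall\,t\ge0,
\]
where the function $C_s$ is non-decreasing and independent of $\eps$.
\end{enumerate}
\end{assumption}

Let $\{\varphi_k\}$ be a real orthonormal eigenbasis of $-\Delta+V$, with
eigenvalues $0<\lambda_1\le\lambda_2\le\dots\to\infty$, and let
$\Lambda=(\lambda_1,\lambda_2,\dots)$. The map $\Psi$, sending
$u=\sum v_k\varphi_k$ to $v=(v_k)$, identifies $H^s$ with the space $h^s$ of
complex sequences with the norm\footnote{The weights in \cite{HK} are
$\lambda_k^s+1$. For $s\ge0$ this gives an equivalent norm, and so an equivalent
dual-Lipschitz distance.}
$|v|_s^2=\sum\lambda_k^s|v_k|^2$. For $\theta\in\T^\infty$ the rotation
$(\Phi_\theta v)_k=e^{i\theta_k}v_k$ is an isometry of every $h^s$. Put
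\[
P(v)=\Psi\big(Vu+\mathscr P(\nabla u,u)\big)\big|_{u=\Psi^{-1}v},\qquad
F(\theta,a)=\Phi_\theta P(\Phi_{-\theta}a),\qquad
\Psi_{kl}=\int\varphi_k\mathbf e_l\,dx .
\]
In the \emph{interaction representation}
$a(\tau)=\Phi_{\eps^{-1}\tau\Lambda}\Psi u(\tau)$, equation \eqref{cgl} becomes
\begin{equation}\label{a-eq}
\dot a_k=-\lambda_ka_k+F_k(\eps^{-1}\tau\Lambda,a)
+e^{i\eps^{-1}\lambda_k\tau}\sum_l\Psi_{kl}b_l\dot\beta_l,\qquad k\in\Nn .
\end{equation}
The \emph{effective equation} is
\begin{equation}\label{eff}
\dot a_k=-\lambda_ka_k+R_k(a)+\dot W_k,\qquad k\in\Nn,
\end{equation}
where
\[
R_k(a)=\lim_{L\to\infty}\frac1L\int_0^LF_k(t\Lambda,a)\,dt,\qquad
W_k=\sum_lB_{kl}\beta_l .
\]
The limit exists by Lemma~\ref{l:weyl} below, and $B$ is the non-negative
square root of the matrix
\[
A_{kl}=Q_{kl}\mathbf 1_{\{\lambda_k=\lambda_l\}},\qquad
Q_{kl}=\sum_jb_j^2\Psi_{kj}\Psi_{lj}.
\]
A solution in $h^s$ is an adapted process with continuous trajectories in $h^s$
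which satisfies each scalar equation in the integrated form. We denote by
$a^\eps(\tau;v)$ and $a^0(\tau;v)$ the solutions of \eqref{a-eq} and \eqref{eff}
that start from $v$ at $\tau=0$.

\begin{assumption}\label{a:2}
For some $s_*\in(s_1,s_2)$ equation \eqref{eff} is mixing in $h^{s_*}$,
uniformly on balls. That is, its solutions in this space are defined for all
$\tau\ge0$, and there is a probability measure $\mu^0$ on $h^{s_*}$ such that
for every $N>0$
\[
\sup_{|v|_{s_*}\le N}\|\cD(a^0(\tau;v))-\mu^0\|^*_{L,h^{s_*}}
\le\mathfrak g_N(\tau),\qquad \lim_{\tau\to\infty}\mathfrak g_N(\tau)=0 .
\]
\end{assumption}

The following is the main theorem of \cite{HK}.

\begin{theorem}\label{t:main}
Let Assumptions \ref{a:1} and \ref{a:2} hold. Then for all $\bar s\in(s_*,s_2)$
and $M>0$,
\[
\lim_{\eps\to0}\ \sup_{v\in\bar B_M(h^{\bar s})}\ \sup_{\tau\ge0}\
\|\cD(a^\eps(\tau;v))-\cD(a^0(\tau;v))\|^*_{L,h^{s_*}}=0 .
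\]
\end{theorem}

The actions $I_k(v)=\frac12|v_k|^2$ are unchanged by the rotations, and they
define a continuous map $I$ from $h^{s_*}$ to the $\ell^1$-space $h_I^{s_*}$
with the weights $\lambda_k^{s_*}$. The proof of the theorem also gives

\begin{corollary}\label{c:act}
Under the same assumptions, let $u^\eps$ solve \eqref{cgl} with
$\Psi u^\eps(0)=v$. Then
\[
\|\cD(I(\Psi u^\eps(\tau)))-\cD(I(a^0(\tau;v)))\|^*_{L,h_I^{s_*}}\to0
\quad\text{as }\eps\to0,
\]
uniformly in $\tau\ge0$ and $v\in\bar B_M(h^{\bar s})$.
\end{corollary}

\section{Proof of Theorem \ref{t:main}}\label{s:3}

We fix $\bar s$ and $M$, and write $s=s_*$,
$\|\cdot\|_L^*=\|\cdot\|^*_{L,h^s}$ and $K=\bar B_M(h^{\bar s})$. Since
$\bar s>s$ and $\lambda_k\to\infty$, closed balls of $h^{\bar s}$ are compact in
$h^s$. By Assumption~\ref{a:1}.(2) and Chebyshev's inequality there is a
constant $C$ such that
\begin{equation}\label{bound}
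\PP\Big\{\sup_{t\le\tau\le t+T}|a^\eps(\tau;v)|_{\bar s}>N\Big\}
\le\frac{C(T+1)}N
\end{equation}
for all $t,T\ge0$, $N>0$, $\eps\in(0,1]$ and $v\in K$.

The next lemma says that any limit of pieces of solutions, wherever in time they
are cut out, follows the effective dynamics.

\begin{lemma}\label{l:main}
Let $T>0$ and $X=C([0,T];h^s)$. Take any sequences $\eps_n\to0$ in $(0,1]$,
$t_n\ge0$ and $v_n\in K$, and set
\[
y^n(\tau)=a^{\eps_n}(t_n+\tau;v_n),\qquad 0\le\tau\le T .
\]
Then there is a probability measure $\nu$ on $h^s$ such that, along a
subsequence,
\[
\cD(y^n(0))\strela\nu\quad\text{on }h^s,\qquad
\cD(y^n)\strela\int\cD\big(a^0(\cdot\,;z)\big)\,\nu(dz)\quad\text{on }X .
\]
\end{lemma}

We prove it in Subsection~\ref{ss:proof}, after deducing the theorem.

\begin{proof}[Proof of Theorem \ref{t:main} and Corollary \ref{c:act}]
Denote $\mu^\eps_\tau(v)=\cD(a^\eps(\tau;v))$ for $0\le\eps\le1$ and
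$0\le\tau<\infty$, and set $\mu^0_\infty(v)=\mu^0$. We claim that
\begin{equation}\label{claim}
\mu^{\eps_n}_{\tau_n}(v_n)\strela\mu^0_\tau(v)
\end{equation}
whenever $0<\eps_n\to0$, $\ \tau_n\to\tau\in[0,\infty]$, and $v_n\in K$ converge
to $v$ in $h^s$.

i) Let $\tau<\infty$. Apply Lemma~\ref{l:main} with $t_n=0$ and
$T>\sup\tau_n$. For any subsequence, $\nu$ must be the Dirac measure at $v$, so
the whole sequence $y^n$ converges in law to $a^0(\cdot\,;v)$. This gives
\eqref{claim}, since the evaluation $(y,\tau)\mapsto y(\tau)$ is continuous.

ii) Let $\tau=\infty$. Fix $T,N>0$ and pass to a subsequence which realises the
upper limit of $\|\mu^{\eps_n}_{\tau_n}(v_n)-\mu^0\|_L^*$. By Lemma~\ref{l:main}
with $t_n=\tau_n-T$, along a further subsequence
\[
\mu^{\eps_n}_{\tau_n}(v_n)=\cD(y^n(T))\strela\int\mu^0_T(z)\,\nu(dz).
\]
The set $\{|z|_s>N\}$ is open, so \eqref{bound}, applied at the single moment
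$t_n$, shows that its $\nu$-measure is at most $C'/N$, with $C'$ independent of
$T$ and $N$. Hence, by Assumption~\ref{a:2},
\[
\limsup_{n\to\infty}\|\mu^{\eps_n}_{\tau_n}(v_n)-\mu^0\|_L^*
\le\mathfrak g_N(T)+2C'/N .
\]
Letting $T\to\infty$ and then $N\to\infty$, we get \eqref{claim}.

iii) Suppose that the theorem fails. Then there are $\delta>0$, $\eps_n\to0$,
$\tau_n\ge0$ and $v_n\in K$ with
$\|\mu^{\eps_n}_{\tau_n}(v_n)-\mu^0_{\tau_n}(v_n)\|_L^*\ge2\delta$. By
compactness we may assume that $(\tau_n,v_n)\to(\tau,v)\in[0,\infty]\times K$.
For each fixed $n$, relation \eqref{claim} with constant time and initial point
provides an $\eps_n'\in(0,\eps_n]$ such that
$\|\mu^{\eps_n'}_{\tau_n}(v_n)-\mu^0_{\tau_n}(v_n)\|_L^*\le\delta$. So
$\mu^{\eps_n}_{\tau_n}(v_n)$ and $\mu^{\eps_n'}_{\tau_n}(v_n)$ stay at distance
at least $\delta$ from each other. But by \eqref{claim} both converge to
$\mu^0_\tau(v)$, a contradiction.

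Step iii) used only \eqref{claim}, which remains true for the images of the
measures under the continuous map $I$. This proves the corollary as well.
\end{proof}

\subsection{Proof of Lemma \ref{l:main}}\label{ss:proof}

We need two deterministic facts. Denote
\[
\theta^n(t)=\eps_n^{-1}(t_n+t)\Lambda\in\T^\infty .
\]

\begin{lemma}\label{l:weyl}
Every $f\in C(\T^\infty)$ has a mean value
$\langle f\rangle=\lim_{L\to\infty}L^{-1}\int_0^Lf(t\Lambda)\,dt$. For every
$\tau\ge0$ and $f\in C([0,\tau]\times\T^\infty)$,
\begin{equation}\label{weyl}
\int_0^\tau f(t,\theta^n(t))\,dt\to\int_0^\tau\langle f(t,\cdot)\rangle\,dt
\qquad\text{as }n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=t^je^{ip\cdot\theta}$, where $j\ge0$ is an integer ($j=0$ for the first
assertion) and $p$ is a finitely supported integer vector. If $p\cdot\Lambda=0$,
the mean value is $t^j$ and the two sides of \eqref{weyl} are equal. Otherwise
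the mean value is zero, and integration by parts shows that the left side is
$O(\eps_n)$, whatever $t_n$ is. By the Stone--Weierstrass theorem these
functions span a dense subspace. Both assertions survive uniform limits, since
all the averages involved are bounded by $\sup|f|$.
\end{proof}

By dominated convergence, the map $(\theta,a)\mapsto\Phi_\theta a$ from
$\T^\infty\times h^s$ to $h^s$ is continuous. So each $F_k$ is continuous there,
and $R_k(a)=\langle F_k(\cdot,a)\rangle$ is well defined. As the rotations are
isometries, Assumption~\ref{a:1}.(1) gives for each $N$ a constant $L_N$ such
that
\begin{equation}\label{lip}
|F(\theta,a)|_{s-1}\le L_N,\qquad
|F(\theta,a)-F(\theta,a')|_{s-1}\le L_N|a-a'|_s
\end{equation}
for all $\theta$ and all $a,a'\in\bar B_N(h^s)$. By averaging and Fatou's lemma
the same bounds hold for $R$.

To a curve $y\in X$ we associate the noise which would make it a solution of the
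effective equation:
\[
\cW_k(y)(\tau)=y_k(\tau)-y_k(0)+\int_0^\tau\big(\lambda_ky_k(t)-R_k(y(t))\big)\,dt .
\]
This defines a continuous map $\cW$ from $X$ to the Polish space
$Y=C([0,T];\C)^{\Nn}$.

\begin{lemma}\label{l:uniq}
There is a Borel map $S:h^s\times Y\to X$ such that $y=S(y(0),\cW(y))$ for all
$y\in X$. In particular, $a^0(\cdot\,;z)=S(z,W)$ a.s.\ on $[0,T]$, for each
$z\in h^s$.
\end{lemma}

\begin{proof}
Suppose that $y(0)=y'(0)$ and $\cW(y)=\cW(y')$. Put $r=y-y'$ and
$g=R(y)-R(y')$. Then $r(0)=0$ and $\dot r_k=-\lambda_kr_k+g_k$, so
\[
\frac d{d\tau}|r_k|^2\le-2\lambda_k|r_k|^2+2|g_k||r_k|\le\lambda_k^{-1}|g_k|^2 .
\]
Integrate, multiply by $\lambda_k^s$ and sum over $k$. If both curves lie in
$\bar B_N(h^s)$, we get
\[
|r(\tau)|_s^2\le\int_0^\tau|g|_{s-1}^2\,dt\le L_N^2\int_0^\tau|r|_s^2\,dt ,
\]
and $r=0$ by Gronwall's lemma. Thus the map $y\mapsto(y(0),\cW(y))$ is
injective. A continuous injection between Polish spaces sends Borel sets to
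Borel sets \cite[Theorem~15.1]{Ke}. So we take for $S$ the inverse map, extended
by zero outside its domain.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
i) \emph{The noise.} By \eqref{a-eq},
\begin{equation}\label{int}
y^n_k(\tau)=y^n_k(0)+\int_0^\tau\big(-\lambda_ky^n_k(t)
+F_k(\theta^n(t),y^n(t))\big)\,dt+w^n_k(\tau),
\end{equation}
where
\[
w^n_k(\tau)=\sum_l\Psi_{kl}b_l\int_{t_n}^{t_n+\tau}
e^{i\eps_n^{-1}\lambda_kt}\,d\beta_l(t).
\]
The process $w^n$ is independent of $y^n(0)$, because $a^{\eps_n}$ is adapted.
Both $w^n$ and $W$ are centred Gaussian processes, and
$\EE\,w^n_k(\tau)w^n_l(\tau')=\EE\,W_k(\tau)W_l(\tau')=0$. By \eqref{weyl},
\begin{equation}\label{cov}
\begin{split}
\EE\,w^n_k(\tau)\overline{w^n_l(\tau')}
&=2Q_{kl}\int_0^{\tau\wedge\tau'}e^{i(\theta^n_k(t)-\theta^n_l(t))}\,dt\\
&\to2A_{kl}\,(\tau\wedge\tau')=\EE\,W_k(\tau)\overline{W_l(\tau')} .
\end{split}
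\end{equation}
So the finite-dimensional distributions of $w^n$ converge to those of $W$. For
$k=l$ the convergence in \eqref{cov} is an equality, so $\cD(w^n_k)=\cD(W_k)$
for all $n$ and $k$.

ii) \emph{Tightness.} Let $\delta>0$. Choose compact sets
$G_k\subset C([0,T];\C)$ such that $\PP\{w^n_k\notin G_k\}\le2^{-k}\delta$ for
all $n$. By \eqref{bound} there is an $N$ such that, for each $n$, with
probability at least $1-2\delta$ we have
\[
\sup_{0\le\tau\le T}|y^n(\tau)|_{\bar s}\le N
\qquad\text{and}\qquad w^n_k\in G_k\quad\forall\,k .
\]
On this event, by \eqref{lip}, the integrand in \eqref{int} is bounded by a
constant depending only on $k$ and $N$. So each coordinate $y^n_k$ ranges over a
fixed bounded equicontinuous set of functions. The coordinates with $k\ge j$
together have $h^s$-norm at most $N\lambda_j^{(s-\bar s)/2}$, which tends to
zero as $j\to\infty$. By the Arzel\`a--Ascoli theorem, $y^n$ then lies in a
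compact subset of $X$, independent of $n$. Hence the laws $\cD(y^n)$ are tight.

iii) \emph{The limit.} By the theorems of Prokhorov and Skorokhod, after passing
to a subsequence and changing the probability space, we may assume that
$y^n\to y$ in $X$ almost surely. Relation \eqref{int} expresses $w^n$ as a
continuous function of $y^n$. We use it to define $w^n$ on the new space, which
preserves the joint law of $y^n(0)$ and $w^n$.

Fix a sample point at which $y^n\to y$. By \eqref{lip}, replacing $y^n$ with $y$
under the integral in \eqref{int} produces an error that tends to zero. By
\eqref{weyl} with $f(t,\theta)=F_k(\theta,y(t))$,
\[
\int_0^\tau F_k(\theta^n(t),y(t))\,dt\to\int_0^\tau R_k(y(t))\,dt .
\]
Therefore $w^n_k(\tau)\to\cW_k(y)(\tau)$ for all $k$ and $\tau$. In view of i),
the process $\cW(y)$ is distributed as $W$ and is independent of $y(0)$. Let
$\nu=\cD(y(0))$. Since $y=S(y(0),\cW(y))$, Fubini's theorem and
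Lemma~\ref{l:uniq} give
\[
\cD(y)=\int\cD(S(z,W))\,\nu(dz)=\int\cD\big(a^0(\cdot\,;z)\big)\,\nu(dz).
\qedhere
\]
\end{proof}

\begin{remark}
1) Of Assumption~\ref{a:1} we used, besides the existence of solutions, only
item (1) for $s=s_*$ and the fact that for each $T$ the left side of
\eqref{bound} tends to zero as $N\to\infty$, uniformly in $t$, $\eps$ and $v$.
Like the proof in \cite{HK}, ours gives no rate of convergence.

2) The viscosity matters only in Lemma~\ref{l:uniq}. Suppose that the term
$\Delta u$ on the right of \eqref{cgl} is absent, and that $\mathscr P$ maps
$H^s$ to itself and is Lipschitz on balls. Then $Vu$ disappears from $P$, the
terms $\lambda_ka_k$ disappear from \eqref{a-eq} and \eqref{eff}, and that lemma
is the usual uniqueness theorem for ODEs in $h^s$. The rest of the proof is
unchanged.
\end{remark}

\section{NLW: the setting and result}\label{s:4}

The other equation treated in \cite{HK} is
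\[
\partial_t^2u+\eps\partial_tu-\Delta u=\eps\big(q(x)-f(u)\big)
+\sqrt\eps\,\partial_t\sum_kb_k\beta^R_k(t)\mathfrak e_k(x),
\]
posed in a smooth bounded domain of $\R^3$ with the Dirichlet condition. Now
$\{\mathfrak e_k\}$ is a real orthonormal eigenbasis of $-\Delta$, with
eigenvalues $\lambda_k=\omega_k^2$, and the $\beta_k^R$ are independent standard
real Brownian motions. We assume that $\sum\lambda_kb_k^2<\infty$, $q\in L^2$
and $|f'(u)|\le C(1+u^2)$. Let a subscript $k$ denote the $k$-th Fourier
coefficient. In the slow time the variables
$v_k=u_k+i\omega_k^{-1}\partial_tu_k$ satisfy
\[
\dot v_k+i\eps^{-1}\omega_kv_k=P_k(v)+i\omega_k^{-1}b_k\dot\beta^R_k,\qquad
P_k(v)=-i\operatorname{Im}v_k+i\omega_k^{-1}\big(q-f(u)\big)_k .
\]
Since $H^1_0\subset L^6$, the map $P:h^1\to h^1$ is bounded and Lipschitz on
balls. Define $a^\eps$, $F$ and $R$ as in Section~\ref{s:2}, with
$\Lambda=(\omega_k)$. The effective equation is
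\begin{equation}\label{nlw-eff}
\dot a_k=R_k(a)+\dot W_k,\qquad W_k=(2\lambda_k)^{-1/2}b_k\beta_k ,
\end{equation}
with complex Brownian motions $\beta_k$ as before.

\begin{theorem}
Let $\bar s>1$ and $M>0$. Suppose that the solutions $a^\eps(\tau;v)$ with
$v\in\bar B_M(h^{\bar s})$ exist and satisfy \eqref{bound}, and that
\eqref{nlw-eff} satisfies Assumption~\ref{a:2} with $s_*=1$. Then the conclusion
of Theorem~\ref{t:main} holds with $s_*=1$.
\end{theorem}

Conditions on $f$ and $q$ which ensure \eqref{bound} are given in
\cite[Section~4]{HK}.

\begin{proof}
Section~\ref{s:3} applies with $s=1$, without the terms $\lambda_ky_k$, and with
two changes. In Lemma~\ref{l:uniq} we now have $\dot r=g$ and
$|g|_1\le L_N|r|_1$, so Gronwall's lemma applies at once. In the proof of
Lemma~\ref{l:main} the coordinates $w^n_k$ are independent centred Gaussian
processes, with
\begin{gather*}
\EE\,w^n_k(\tau)\overline{w^n_k(\tau')}=\lambda_k^{-1}b_k^2\,(\tau\wedge\tau'),\\
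\EE\,w^n_k(\tau)w^n_k(\tau')=-\lambda_k^{-1}b_k^2
\int_0^{\tau\wedge\tau'}e^{2i\theta^n_k(t)}\,dt\to0 .
\end{gather*}
So their finite-dimensional distributions again converge to those of $W$. The
law of $w^n_k$ now depends on $n$. But
$\EE|w^n_k(\tau)-w^n_k(\tau')|^4\le C_k|\tau-\tau'|^2$, so the compact sets
$G_k$ exist by Kolmogorov's tightness criterion.
\end{proof}

\end{document}
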